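# BLOW-ANALYTIC STABILITY OF MAPPINGS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $M$ and $N$ be closed manifolds of arbitrary dimensions. We show that a generic $C^\infty$ mapping $M\to N$ is stable under homeomorphisms of $M$ and $N$ which lift to diffeomorphisms of modifications. This is the Thom–Mather density theorem for Kuo's blow-analytic homeomorphisms, taken in their $C^\infty$ form. For real analytic germs $(\mathbf R^n,0)\to(\mathbf R^p,0)$ we show that blow-analytic left-right equivalence has no moduli in families of finite singularity type, and that finite determinacy holds in general. All the homeomorphisms come from a retraction of an unfolding onto its central fibre.

## 0. Introduction

Let $f\colon M\to N$ be a $C^\infty$ mapping between closed manifolds of dimensions $n$ and $p$. Given a class of homeomorphisms, call $f$ *stable* if every mapping close to $f$ equals $k\circ f\circ h^{-1}$ with $h,k$ in this class. For diffeomorphisms, stable mappings are dense only in Mather's nice dimensions [Ma2]. For arbitrary homeomorphisms they are always dense, by the theorem of Thom and Mather [Ma3], [GWPL]. One wants to know how much regularity can be kept without losing density. We show that the homeomorphisms can be taken to be diffeomorphisms after blowing up.

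Passing to $C^1$ diffeomorphisms does not restore density, and bi-Lipschitz equivalence has moduli already for functions of two variables; see [dPW], [HP] and the survey [Ru]. The isotopy lemmas of Shiota [Sh] give subanalytic homeomorphisms, but these need not send analytic arcs to analytic arcs. Kuo [Kuo] proposed the homeomorphisms which lift to analytic isomorphisms of modifications, and proved that they leave no moduli in families of *functions* with isolated singularities. His method is to integrate an analytic vector field on a resolution. The same method gives the retraction onto the central fibre of a smoothing in [Pa].

In these works the flow blows down because the resolution is an isomorphism away from a set on which the motion is prescribed. The difficulty of going further is pointed out in [Pa] and [PP]. It cannot be avoided for mappings, whose discriminants have non-isolated singularities. For sets and functions with arbitrary singularities, Parusiński and Păunescu [PP] obtained arc-analytic trivializations from Zariski equisingularity. Villamayor [Vi] obtained a simultaneous resolution, but not a trivialization which blows down. For mappings, Varchenko [V1], [V2] used Zariski's iterated discriminants to prove topological results, among them Thom's statement [Th] that finite topological determinacy holds in general.

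We prove the following for all $n$ and $p$. The definitions are in Section 1.

(1) Mappings stable under blow-smooth homeomorphisms are dense in $C^\infty(M,N)$. The homeomorphisms and their inverses become $C^\infty$ after finitely many blowings-up with smooth centres (Theorem 4.1).

(2) An analytic family of germs $(\mathbf R^n,0)\to(\mathbf R^p,0)$ of finite singularity type has locally finitely many blow-analytic types (Theorem 5.2).

(3) Outside a set of infinite codimension, the blow-analytic type of an analytic germ $(\mathbf R^n,0)\to(\mathbf R^p,0)$ is determined by a finite jet (Theorem 5.4).

In Section 2 we construct, one variable at a time, resolutions carrying vector fields whose flows blow down. The formula for these fields is an infinitesimal version of Whitney's interpolation [Wh], in the symmetric form introduced in [PP]. In Section 3, by a variant of Varchenko's method, we carry out the construction simultaneously on the source and the target of a family of polynomial mappings with generic leading forms. In Sections 4 and 5 an arbitrary perturbation is realized as a slice of such a family and retracted onto the central fibre. The use of a stable unfolding for this purpose is due to Mather. No stratification is needed.

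Two restrictions are necessary. Without finite singularity type there are topological moduli [Na]. Also, (1) is false for analytic mappings and globally blow-analytic homeomorphisms, already for surfaces in a three-manifold (Proposition 4.2). We do not claim that our modifications are isomorphisms over the locus where $f$ is smoothly stable.

## 1. Some properties of modifications and vector fields

**Definition 1.1** ([Kuo]). A *real modification* is a proper surjective analytic map $\sigma\colon\widetilde M\to M$ of real analytic manifolds, having a complexification which is an open embedding off a nowhere dense analytic subset $E$ of its source. A homeomorphism $h\colon M\to M'$ is *blow-analytic* if $h\circ\sigma=\sigma'$ for some real modifications $\sigma\colon\widetilde M\to M$ and $\sigma'\colon\widetilde M\to M'$. Two analytic map germs $f,g$ are *blow-analytically equivalent* if $g\circ h=k\circ f$ for some germs of blow-analytic homeomorphisms $h,k$.

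This is an equivalence relation. Blow-analytic homeomorphisms are subanalytic and send analytic arcs to analytic arcs; see [Kuo], [FKK], [FP].

**Definition 1.2.** Let $\sigma$ be a real modification and let $S$ be a $C^\infty$ submanifold of its target. Suppose that $S$ is transverse to $\sigma$ and that $E\cap\sigma^{-1}(S)$ is nowhere dense in $\sigma^{-1}(S)$. We call $\sigma^{-1}(S)\to S$, taken up to diffeomorphisms, a *smooth modification*. *Blow-smooth* homeomorphisms are defined as in Definition 1.1, using smooth modifications.

Complex spaces are assumed reduced and pure dimensional. They carry a complex conjugation, which is respected by the maps and vector fields considered. The set of real points of $Z$ is denoted by $Z(\mathbf R)$. Algebraic varieties are defined over $\mathbf R$.

A *vector field* on a complex space is a derivation of its structure sheaf. Let $Q$ be a holomorphic function with nowhere dense zero set. A vector field $\xi$ is *logarithmic for $Q$* if $\xi Q/Q$ is holomorphic. We use the same letter for a function and its pull-backs.

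**Lemma 1.3.** *Let $\xi$ be a vector field on a complex space $W$.*

(a) *$\xi$ lifts to the normalization and to the canonical resolution of $W$.*

*Suppose moreover that $W$ is normal and that $\xi$ is logarithmic for $Q$.*

(b) *If a holomorphic function $u$ vanishes only on $\{Q=0\}$, then $\xi u/u$ is holomorphic.*

(c) *If $W'$ is normal, of the same dimension as $W$, and $W'\to W$ is finite and unramified over $\{Q\ne0\}$, then $\xi$ lifts to $W'$.*

*Proof.* Both constructions in (a) are functorial for smooth morphisms, so the local flow of $\xi$ lifts; see [BM2] and [Ko, Chapter 3].

By normality it suffices to check (b) and (c) at general points of $\{Q=0\}$. There $W$ is nonsingular, $Q$ and $u$ are units times powers of a coordinate $w_1$, and $\xi w_1/w_1$ is holomorphic. The map in (c) has the form $(w_1^e,w_2,\dots)$. Both claims follow. $\square$

## 2. Construction of vector fields which blow down

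**2.1. Resolved families.** Let $T$ be a complex manifold with functions $t_1,\dots,t_\mu$ which are local coordinates at each point. Let $Z\to T$ be holomorphic and let $Q$ be a holomorphic function on $Z$ with nowhere dense zero set.

**Definition 2.1.** We say that $(Z,Q)$ is *resolved* if we are given

(1) a proper modification $\sigma\colon W\to Z$, with $W$ nonsingular, which is an isomorphism over $\{Q\neq0\}$;

(2) vector fields $\xi_1,\dots,\xi_\mu$ on a neighbourhood of $W(\mathbf R)$ in $W$, which lift $\partial/\partial t_1,\dots,\partial/\partial t_\mu$ and are logarithmic for $Q$;

and if the following holds:

(3) two trajectories of the same $\xi_\nu$ in $W(\mathbf R)$, whose initial points have the same image in $Z$, have the same image as long as both are defined.

The images in $Z$ of these trajectories are called *flow lines*.

For instance $(T,1)$ is resolved. The structure restricts to open subsets of $Z$. The modifications constructed below do not depend on the vector field, so we consider one field $\xi=\xi_\nu$ at a time.

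A monic polynomial $P\in\mathcal O(Z)[z]$ of degree $d\ge1$ is called *$Q$-equisingular* if the number of its distinct complex roots is locally constant on $\{Q\neq0\}$. Multiple factors are allowed.

Let $(Z,Q)$ be resolved and let $P$ be $Q$-equisingular. Denote by $B$ the normalization of
$$\Big\{(w,a_1,\dots,a_d)\in W\times\mathbf C^d;\ P(\sigma(w),z)=\prod(z-a_i)\Big\}.$$
It is finite over $W$, of the same pure dimension, and unramified over $\{Q\ne0\}$. By Lemma 1.3, $\xi$ lifts to a vector field $\eta$ on the part of $B$ lying over the domain of $\xi$. On each component of $B$ the difference $a_i-a_j$ either is zero or vanishes only on $\{Q=0\}$. Hence
$$\eta(a_i-a_j)=\lambda_{ij}(a_i-a_j),\qquad \lambda_{ij}\text{ holomorphic}.\tag{2.1}$$
Trajectories of $\xi$ lift to $B$, because $B\to W$ is proper. Thus (2.1) gives the following.

**Lemma 2.2.** *Along a flow line $b(s)$ we have $P(b(s),z)=\prod(z-a_i(s))$, where the $a_i(s)$ are analytic and any two of them are either identical or nowhere equal. In particular, a continuous root of $P(b(s),z)$ is determined by its initial value.*

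**2.2. Adding a free variable.**

**Proposition 2.3.** *Let $(Z,Q)$ be resolved and let $P$ be $Q$-equisingular. Then $(Z\times\mathbf C,QP)$ can be resolved so that:*

(a) *flow lines of $Z\times\mathbf C$ project to flow lines of $Z$;*

(b) *if $b(s)$ is a flow line and $z(s)$ is a continuous real root of $P(b(s),z)$, then $(b(s),z(s))$ is a flow line.*

*Proof.* Put $c=d!$ and $\pi_i=P/(z-a_i)$. For $k=1,\dots,d$ let
$$S_k=\sum_i\pi_i^k,\qquad R_k=\sum_i\eta(a_i)\,\pi_i^k .$$
These functions are symmetric in the roots. So $S_k$ is holomorphic on $W\times\mathbf C$, and $R_k$ is holomorphic where $\xi$ is defined. Both are real at real points. By Newton's identities, the first $d$ power sums of $d$ numbers vanish together only if all the numbers do.

Let $\Gamma\subset W\times\mathbf C\times\mathbf P^{d-1}$ be the closure of the graph of
$$(S_1^{c}:S_2^{c/2}:\dots:S_d^{c/d}),$$
a map defined on $\{P\ne0\}$. Let $\Gamma^\nu$ be its normalization and let $W'$ be the canonical resolution of $\Gamma^\nu$. Then $W'\to W\times\mathbf C$ is an isomorphism over $\{P\neq0\}$, which gives (1) of Definition 2.1. Define a meromorphic vector field by
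$$\xi'=\xi+g\,\frac{\partial}{\partial z},\qquad g=\frac{\sum_kS_k^{2c/k-1}R_k}{\sum_kS_k^{2c/k}}.\tag{2.2}$$

*Step 1. $\xi'$ is holomorphic and logarithmic near $W'(\mathbf R)$.* Let $\widehat\Gamma\subset B\times\mathbf C\times\mathbf P^{d-1}$ be the closure of the graph of $(\pi_1:\dots:\pi_d)$. The powers of power sums used above define a finite morphism $\mathbf P^{d-1}\to\mathbf P^{d-1}$. It induces a finite surjective map $\widehat\Gamma\to\Gamma$.

Take a point of $\widehat\Gamma$ over a real point of $\Gamma$. After renumbering the roots, the functions
$$u_i=\frac{\pi_i}{\pi_1}=\frac{z-a_1}{z-a_i}$$
are holomorphic near this point. Put $s_k=\sum_iu_i^k$ and $\omega=\sum_k(s_k^{c/k})^2$. At our point the $s_k^{c/k}$ are homogeneous coordinates of a real point of $\mathbf P^{d-1}$. Therefore $\omega\ne0$ there. By homogeneity,
$$g-\eta(a_1)=\omega^{-1}\sum_ks_k^{2c/k-1}\sum_i\eta(a_i-a_1)\,u_i^k.$$
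Since $a_i-a_1=(u_i-1)(z-a_i)$, it follows from (2.1) that
$$\xi'(z-a_1)=e\,(z-a_1),\qquad e=\omega^{-1}\sum_{k,i}s_k^{2c/k-1}\lambda_{i1}(u_i-1)u_i^{k-1}.$$
Subtracting (2.1) we get, for every $i$,
$$\xi'(z-a_i)=e_i\,(z-a_i),\qquad e_i=eu_i-\lambda_{i1}(u_i-1).$$
The functions $e$ and $e_i$ are holomorphic, and
$$\xi'z=\eta(a_1)+e(z-a_1),\qquad \xi'u_i=(e-e_i)u_i,\qquad \xi'P/P=\sum e_i .$$
Thus $\xi'$ takes the local coordinate functions of $\widehat\Gamma$ to holomorphic functions. So it is a vector field on $\widehat\Gamma$ near our point, and hence on the normalization of $\widehat\Gamma$.

This normalization is finite and surjective over $\Gamma^\nu$. Consequently, if $\varphi$ is holomorphic near a real point of $\Gamma^\nu$, then $\xi'\varphi$ is locally bounded, hence holomorphic. The same holds for $\xi'P/P$. By Lemma 1.3 (a), $\xi'$ lifts to a neighbourhood of $W'(\mathbf R)$. It is logarithmic for $QP$.

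*Step 2. The flow blows down.* Let $(b(s),z(s))$ be the image of a real trajectory of $\xi'$. Then $b(s)$ is a flow line, so it is determined by $b(0)$. So is the unordered collection of functions $a_i(s)$ of Lemma 2.2.

Since $\xi'P/P$ is holomorphic, $P$ vanishes along the trajectory either identically or nowhere. In the first case $z(s)$ is determined by $z(0)$, by Lemma 2.2. In the second case $z(s)$ solves the equation $\dot z=g$, where $g$ is given by (2.2) with $\dot a_i(s)$ in place of $\eta(a_i)$. This equation depends only on $b(s)$. It is analytic off the roots, because there the $S_k$ are real and not all zero. So $z(s)$ is again determined by $z(0)$. This proves (3) of Definition 2.1, and (a).

Finally, $W'(\mathbf R)\to W(\mathbf R)\times\mathbf R$ is proper and onto, being the real part of a modification of manifolds. Hence some trajectory starts over the initial point of the path in (b). By the first case above it follows this path. $\square$

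**2.3. Finite covers.**

**Proposition 2.4.** *Let $(Z,Q)$ be resolved and let $Z'\subset Z\times\mathbf C^l$ be a closed subspace of the same pure dimension as $Z$. Suppose that each of the $l$ new coordinates is, on $Z'$, a root of a $Q$-equisingular polynomial. Then $(Z',Q)$ can be resolved so that flow lines project to flow lines. Every continuous path in $Z'(\mathbf R)$ which starts at a nonsingular point and projects to a flow line is a flow line.*

*Proof.* The map $Z'\to Z$ is finite, and unramified over $\{Q\ne0\}$. Take the closure of $\{Q\neq0\}$ in $Z'\times_ZW$, normalize it, and let $W'$ be the canonical resolution. The vector fields lift to $W'$ by Lemma 1.3 (c) and (a). Condition (3) follows from Lemma 2.2. So does the last statement, since every nonsingular real point of $Z'$ is the image of a real point of $W'$. $\square$

If the data are algebraic, then so are the modifications in Propositions 2.3 and 2.4.

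**2.4. The retraction.** Let $(Z,Q)$ be resolved and fix $t^0\in T(\mathbf R)$. We need two cases.

*Compact case.* $Z_0$ is a compact open subset of the real fibre over $t^0$, and $Z$ is nonsingular along $Z_0$.

*Local case.* $Z$ is a neighbourhood of $(0,t^0)$ in $\mathbf C^n\times T$, and $Z_0=(\mathbf R^n,0)$. We assume that *the zero section is invariant*, that is, flow lines which meet $\{0\}\times T$ stay in it.

Let $\sigma_0\colon W_0\to Z_0$ be the real part of $\sigma$ over $Z_0$. For $w\in W_0$ and real $t$ near $t^0$, let $\Psi(w,t)$ be the point reached from $w$ by following $\xi_1,\dots,\xi_\mu$ in turn, for the times $t_\nu-t^0_\nu$. Then $\Psi$ is an analytic trivialization of $W(\mathbf R)$ near $W_0$. It preserves $\{Q=0\}$, which is therefore nowhere dense in each fibre. Applying (3) of Definition 2.1 forwards and backwards gives
$$\sigma\Psi(w,t)=\sigma\Psi(w',t)\iff\sigma_0(w)=\sigma_0(w').\tag{2.3}$$
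Since $\sigma$ is proper, the formula
$$\rho(\sigma\Psi(w,t))=\sigma_0(w)$$
defines a continuous retraction $\rho$ of a neighbourhood of $Z_0$ in $Z(\mathbf R)$ onto $Z_0$. Its restriction to each nearby fibre is a blow-analytic homeomorphism.

The retraction is obtained by following flow lines. Hence, if $F\colon Z'\to Z$ is a map of resolved families over $T$ which sends flow lines to flow lines, then
$$\rho\circ F=F\circ\rho'.\tag{2.4}$$
We also need the restriction of $\rho$ to slices which are not fibres.

**Proposition 2.5.** (a) *In the compact case, let $i\colon Z_0\to Z(\mathbf R)$ be a $C^\infty$ map sufficiently $C^1$-close to the inclusion. Then $\rho\circ i$ is a homeomorphism, and*
$$(\rho\circ i)\circ\sigma_i=\sigma_0$$
*for a smooth modification $\sigma_i\colon W_0\to Z_0$. The ratio of the absolute Jacobian determinants of $\sigma_i$ and $\sigma_0$ lies between two positive constants.*

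(b) *If moreover $\sigma$ and $Z\to T$ are algebraic, and $t^0$ lies outside a proper algebraic subset of $T$, then there is a finite composition $\beta_i$ of blowings-up of $Z_0$ with closed smooth centres which factors smoothly through $\sigma_i$.*

(c) *In the local case, let $i\colon(\mathbf R^n,0)\to(\mathbf R^n\times T(\mathbf R),(0,t^0))$ be an analytic germ whose first component is invertible. Then $\rho\circ i$ is a germ of a blow-analytic homeomorphism.*

*Proof.* Identify a neighbourhood of $Z_0$ in $Z(\mathbf R)$ with the product of $Z_0$ and a ball about $t^0$, and let $\mathrm{pr}$ be the projection to $Z_0$. The image of $i$ is the graph of a map $\varphi\colon Z_0\to T(\mathbf R)$. Its inverse image under $\sigma\Psi$ is given by
$$t=\varphi(\mathrm{pr}\,\sigma\Psi(w,t)).\tag{2.5}$$
The right side is a contraction in $t$. In (a) this holds because $\varphi$ is $C^1$-close to a constant. In (c) it holds for $w$ near the compact set $\sigma_0^{-1}(0)$, because on this set the right side does not depend on $t$.

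So (2.5) has a unique solution $t=\theta(w)$, which is smooth in (a) and analytic in (c), and $\sigma$ is transverse to the image of $i$. Put
$$\sigma_i(w)=i^{-1}\sigma\Psi(w,\theta(w)).$$
This is the restriction of $\sigma$ over the image of $i$, and $\{Q=0\}$ is nowhere dense in its source. Thus it is a smooth modification in (a) and a real modification in (c). By (2.3), $\theta(w)$ depends only on $\sigma_0(w)$, and $\sigma_i$ and $\sigma_0$ have the same fibres. Both are proper and onto, and $\rho\, i\,\sigma_i=\sigma_0$. Hence $\rho\circ i$ is a homeomorphism.

A local Jacobian determinant $J$ of $\sigma$ vanishes only on $\{Q=0\}$. By Lemma 1.3 (b), the flows multiply $J$ by nonvanishing functions. The Jacobian of a transverse restriction of $\sigma$ also differs from $J$ by a nonvanishing factor. This completes (a) and (c).

By [H] there is a finite sequence of blowings-up of the nonsingular locus of $Z$, with nonsingular centres, whose composition factors through $\sigma$. Over a dense Zariski open subset of $T$ all the centres are submersive over $T$. Their real parts are then successively transverse to the submanifolds given by $t=\varphi\circ\mathrm{pr}$, for $\varphi$ close to $t^0$ in the $C^1$ topology. Restricting the sequence over the image of $i$ gives $\beta_i$. $\square$

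## 3. Families of polynomial mappings

**3.1. Basic idea.** To obtain (2.4) for a family of mappings $y=s_t(x)$, we resolve the target first and then add the source variables one by one. This requires the iterated discriminants of the fibre $s_t^{-1}(y)$ to be monic in the variables $x$ for *every* $y$. In general that is impossible. It is possible when the leading forms of $s_t$ are generic, because all fibres then have the same generic section at infinity.

**3.2. Discriminants of the universal fibre.** Let $X\subset\mathbf C^m$ be an affine variety of pure dimension $q+r$, where $q\ge1$, and let $\overline X$ be its closure in $\mathbf P^m$. Fix $d\geq1$. We shall specify a dense Zariski open set of $q$-tuples of forms of degree $d$, called *admissible*. We denote by $\mathcal S$ the variety of polynomial maps $s\colon\mathbf C^m\to\mathbf C^q$ of degree $d$ with admissible leading form. The terms of lower degree are arbitrary.

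If $r\le0$, we call a tuple admissible when it has no zero on the part of $\overline X$ at infinity. Then $(x,s)\mapsto(s(x),s)$ is a finite map $X\times\mathcal S\to\mathbf C^q\times\mathcal S$.

**Proposition 3.1.** *Let $r\ge1$. After a real projective change of coordinates, the admissible forms can be specified so that there exist polynomials*
$$D_k(x_1,\dots,x_k),\ \ 1\le k\le r,\qquad E_j(x_1,\dots,x_r,x_j),\ \ r<j\le m,$$
*monic in their last variables, with coefficients regular on $\mathcal S$, such that for every $s\in\mathcal S$:*

(1) *$E_j$ vanishes on $X\cap s^{-1}(0)$;*

(2) *the discriminant of $E_j$ vanishes only on $\{D_r=0\}$;*

(3) *for $k\geq2$, the discriminant of $D_k$ vanishes only on $\{D_{k-1}=0\}$;*

(4) *$D_k(0)=0$.*

*The change of coordinates can be taken arbitrarily close to the identity. It is not needed if $X=\mathbf C^m$.*

*Proof.* We use homogeneous coordinates $x_0,\dots,x_m$. Regard as indeterminates the coefficients of $s$ and of auxiliary linear forms $\ell_k(x_0,\dots,x_k)$, $1\le k\le r$. Let $L$ be the field they generate over $\mathbf R$. The variety $C=\overline X\cap\{s=0\}$ over $L$ has pure dimension $r$.

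Choose the coordinates so that $C$ misses $\{x_0=\dots=x_r=0\}$. For $j>r$, let $E_j$ be the reduced equation of the projection of $C$ to the space with coordinates $x_0,\dots,x_r,x_j$. We may take it monic in $x_j$. For $k=r,\dots,1$ define successively
$$G_r=\ell_r\prod_j\operatorname{disc}E_j,\qquad G_k=\ell_k\operatorname{disc}D_{k+1}\quad(k<r).$$
Having formed $G_k$, change $x_0,\dots,x_k$ linearly so that $G_k(0,\dots,0,1)\neq0$. Let $D_k$ be the square-free part of $G_k$, taken monic in $x_k$.

Each choice is subject to a nonempty Zariski open condition. So it can be made real and close to the identity, and it does not affect what was arranged before. In the new coordinates the coefficients of $s$ and $\ell_k$ are again independent indeterminates. In particular, if $\overline X=\mathbf P^m$, the original coordinates work as well.

Let $K\subset L$ be the field generated by the coefficients of those monomials which do not contain $x_0$. Let $A$ be the polynomial ring over $K$ in the remaining coefficients. Note that $K$ is algebraically closed in $L$. Call a form *good* if its coefficients lie in $A$ and those of its restriction to $x_0=0$ lie in $K$.

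We claim that $E_j$ is good. The equations of $C\cap\{x_0=\dots=x_r=0\}$ are defined over $K$ and have no solution. By the graded Nakayama lemma, $A[x]/(I(\overline X),s)$ is therefore finite over $A[x_0,\dots,x_r]$. So $E_j$ divides a monic polynomial over this ring, and by Gauss's lemma its coefficients lie in $A$. The restriction of $E_j$ to $x_0=0$ is monic, and its zero set is the projection of $C\cap\{x_0=0\}$, which is defined over $K$. Its coefficients are thus algebraic over $K$, and so lie in $K$. This proves the claim.

Products of good forms are good, and so are discriminants of good monic forms. Suppose that $G_k$ is good. Its coefficient $G_k(0,\dots,0,1)$ is then a nonzero element of $K$, hence a unit of $A$. By Gauss's lemma the monic factor $D_k$ has coefficients in $A$. Its restriction to $x_0=0$ is a monic factor of a polynomial over $K$. So $D_k$ is good. By descending induction all the $G_k$ and $D_k$ are good. Moreover, in $A[x]$, the form $G_k$ divides a power of $D_k$, and $\ell_k$ divides $D_k$.

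Only finitely many denominators occur, and they involve only the generators of $K$. Set the coefficient of $x_0$ in each $\ell_k$ equal to zero, and give its other coefficients general real values. Call a leading form admissible if no denominator vanishes at it and if it has no zero on $\overline X\cap\{x_0=\dots=x_r=0\}$. Setting $x_0=1$ gives (2), (3) and (4).

Finally, $\{(x,s)\in X\times\mathcal S;\ s(x)=0\}$ is finite over $\mathbf C^r\times\mathcal S$ and of the same pure dimension. So its generic fibre over $\mathcal S$ is dense in it, and (1) follows. $\square$

**3.3. Resolving the source and the target.** Let $Y\subset\mathbf C^q$ be an affine variety of pure dimension $p$, nonsingular at its real points, and suppose that $n=p+r\geq0$. Let $T$ be a nonsingular irreducible affine variety and let $t\mapsto s_t$ be a morphism $T\to\mathcal S$. Let $V$ be a union of irreducible components of dimension $n+\dim T$ of
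$$\{(x,t)\in X\times T;\ s_t(x)\in Y\},$$
and define $F\colon V\to Y\times T$ by $F(x,t)=(s_t(x),t)$.

**Proposition 3.2.** *After removing a hypersurface from $T$, the families $V$ and $Y\times T$ can be resolved, by algebraic modifications, so that $F$ sends flow lines to flow lines. If $X=\mathbf C^n$, $Y=\mathbf C^p$ and $s_t(0)=0$, then both zero sections can be made invariant.*

*Proof.* Shrink $T$ so that it has coordinates as in Section 2.1. Choose linear coordinates $y$ on $\mathbf C^q$ such that $Y$ is finite over the space $\mathbf C^p$ of the first $p$ of them. Then $y_{p+1},\dots,y_q$ satisfy on $Y$ monic equations over $\mathbf C^p$.

Start from a nonzero regular function $\Delta_p$ on $\mathbf C^p\times T$, to be chosen below. For $j=p,\dots,1$ proceed as follows. Change $y_1,\dots,y_j$ linearly and shrink $T$ so that $y_j\Delta_j$ is a unit times a monic polynomial $P_j$ in $y_j$. Then choose a nonzero $\Delta_{j-1}$ on $\mathbf C^{j-1}\times T$ for which $P_j$ is $\Delta_{j-1}$-equisingular. At the end remove $\{\Delta_0=0\}$ from $T$.

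Proposition 2.3, applied to $P_1,\dots,P_p$, resolves each $\mathbf C^j\times T$, with a function $Q$ divisible by $\Delta_j$. We always choose $\Delta_p$ so that the equations of $y_{p+1},\dots,y_q$ are $\Delta_p$-equisingular. Proposition 2.4 then resolves $Y\times T$. It remains to treat $V$, which we identify with the graph of $F$.

*Case 1. $r\ge1$.* Substitute $s=s_t-y$ in $D_k$ and $E_j$. They become monic polynomials with coefficients regular on $Y\times T$. Choose $\Delta_p$ so that $D_1$ is $\Delta_p$-equisingular too. This is possible because $Y$ is finite over $\mathbf C^p$. By Proposition 3.1, we may apply Proposition 2.3 to $D_1,\dots,D_r$ in turn, and so resolve $Y\times T\times\mathbf C^r$. Proposition 2.4, applied to the $E_j$, then resolves $V$. The map $F$ is the composition of the projections used, so it sends flow lines to flow lines.

*Case 2. $r\le0$.* Now $V$ is finite over $\mathbf C^p\times T$. For $j>n$ the image of $V$ in $\mathbf C^j\times T$ is not dense, and we choose $\Delta_j$ to vanish on it. Then $P_j$ vanishes on $V$, so $V$ is finite over $\mathbf C^n\times T$. Choose $\Delta_n$ so that the remaining coordinates on $V$ satisfy $\Delta_n$-equisingular monic equations over $\mathbf C^n\times T$. Proposition 2.4 resolves $V$ over $\mathbf C^n\times T$.

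A flow line of $V$ projects to a flow line of $\mathbf C^n\times T$. By Proposition 2.3 (b), its images in $\mathbf C^j\times T$, $j=n+1,\dots,p$, are flow lines. By Proposition 2.4 so is its image in $Y\times T$.

For the last statement, note that $P_j$ and $D_k$ vanish on the zero sections. Invariance follows from Proposition 2.3 (b) and Proposition 2.4. $\square$

## 4. Global case

**4.1. Density of stable mappings.** We use two classical results.

(M1) A dense set of mappings $f_0\in C^\infty(M,N)$, those of finite singularity type, admit an infinitesimally stable unfolding $F\colon M\times U\to N\times U$, $F(x,t)=(f_t(x),t)$, where $U$ is an open ball about $0$ in some $\mathbf R^\mu$ [GWPL, Chapters III, IV], [Ma3].

(M2) If $F$ is proper and infinitesimally stable, then every $G$ close to $F$ in the Whitney topology satisfies $F\circ\Phi=\Phi'\circ G$, with diffeomorphisms $\Phi,\Phi'$ which tend to the identity as $G$ tends to $F$ [Ma1, Theorem 2].

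**Theorem 4.1.** *Let $M$ and $N$ be closed $C^\infty$ manifolds. There is an open dense subset $\mathcal U$ of $C^\infty(M,N)$ with the following property. If $f\in\mathcal U$ and $g$ is sufficiently close to $f$, then*
$$g=k\circ f\circ h^{-1},$$
*where $h$ and $k$ are homeomorphisms of $M$ and $N$ such that:*

(1) *$h$ and $k$ are blow-smooth;*

(2) *each of $h,h^{-1},k,k^{-1}$ becomes $C^\infty$ after composition with a finite sequence of blowings-up with closed smooth centres;*

(3) *$h$ and $k$ are diffeomorphisms between open dense sets, on which their absolute Jacobian determinants lie between two positive constants.*

*Proof.* Let $f_0$ and $F$ be as in (M1). We first replace $F$ by an algebraic unfolding.

By the Nash–Tognoli theorem [To] we may assume that $N=Y(\mathbf R)\subset\mathbf R^q$, where $q>p$ and $Y$ is nonsingular along $N$. Let $\nu$ be the normal bundle of $N$ and let $M'$ be the unit sphere bundle of $f_0^*\nu\oplus\mathbf R$. It has dimension $q+r$, where $r=n-p$. Define
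$$u_t\colon M'\to\mathbf R^q,\qquad u_t(x,v,\tau)=f_t(x)+\varepsilon v.$$
Fix a small $\varepsilon>0$ and then a small closed ball $U'\subset U$ about $0$. For $t\in U'$ the map $u_t$ is transverse to $N$, and $u_t^{-1}(N)=\{v=0\}$ consists of two copies of $M$. We identify $M$ with the copy $\tau=1$.

By [To] again, we may assume that $M'$ is the real locus of an affine variety $X\subset\mathbf C^m$ which is nonsingular along $M'$. Approximate $u_t(x)$ on $M'\times U'$, in the $C^\infty$ topology, by a polynomial in $(x,t)$. Let $d$ exceed its degree in $x$, and specify the admissible forms of degree $d$ as in Section 3.2. This may move $X$ by a projective transformation. Since the transformation is arbitrarily close to the identity, the approximation is not affected. Adding a small admissible form, we obtain a polynomial family $s_t\in\mathcal S$ as close to $u_t$ as we wish.

By transversality, the part of $\{(x,t)\in M'\times U';\ s_t(x)\in N\}$ near $M\times U'$ is a small fibre-preserving deformation of $M\times U'$. We identify the two. Let $V$ be the Zariski closure of this part. It is as in Section 3.3, and it is nonsingular along $M\times U'$. We get a map
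$$F^a\colon M\times U'\to N\times U',\qquad F^a(x,t)=(s_t(x),t),$$
close to $F$.

Using a cut-off function in $t$, form an unfolding $G$ over $U$ which equals $F^a$ over $\frac12U'$, equals $F$ outside $U'$, and is close to $F$. By (M2) it is equivalent to $F$, and so it is infinitesimally stable. Choose $t^0$ near $0$, outside the algebraic sets excluded in Propositions 3.2 and 2.5 (b). Let $f_*\colon M\to N$ be the member of $F^a$ at $t^0$. It is as close to $f_0$ as we wish.

Now let $g$ be close to $f_*$. By a cut-off near $t^0$, change $G$ into an unfolding $G_g$ whose member at $t^0$ is $g$, in such a way that $G_g\to G$ as $g\to f_*$. By (M2), $G\circ\Phi=\Phi'\circ G_g$. Restricting to $t=t^0$ gives maps
$$i\colon M\to M\times\tfrac12U',\qquad j\colon N\to N\times\tfrac12U',$$
close to the inclusions of the fibres over $t^0$, such that $F^a\circ i=j\circ g$.

Resolve $V$ and $Y\times T$ by Proposition 3.2, where $T$ is Zariski open in $\mathbf C^\mu$. Let $\rho_M$ and $\rho_N$ be the retractions onto $M$ and $N$ over $t^0$. By (2.4),
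$$f_*\circ(\rho_M\circ i)=\rho_N\circ F^a\circ i=(\rho_N\circ j)\circ g.\tag{4.1}$$
By Proposition 2.5, $h_g=\rho_M\circ i$ and $k_g=\rho_N\circ j$ are homeomorphisms. Moreover $h_g\circ\sigma_g=\sigma_0$, where $\sigma_g$ is a smooth modification of $M$ and $\sigma_0$ does not depend on $g$. The same holds for $k_g$.

Let $\mathcal U$ be the union, over all the mappings $f_*$ so obtained, of open neighbourhoods of $f_*$ on which this construction works. It is open and dense. If $f$ and $g$ lie in one such neighbourhood, put
$$h=h_g^{-1}\circ h_f,\qquad k=k_g^{-1}\circ k_f.$$
Then $g\circ h=k\circ f$ by (4.1). Also $h\circ\sigma_f=\sigma_g$, and similarly for $k$. So (1), (2) and (3) follow from Proposition 2.5 (a) and (b). $\square$

**4.2. An obstruction from analytic continuation.** One cannot replace $C^\infty$ by analytic throughout Theorem 4.1. Consider
$$f_0\colon S^2\to\mathbf R^3\subset S^3,\qquad f_0(x,y,z)=(x,z,yz).$$
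This mapping is smoothly stable. It has two cross-caps, joined by a segment of transverse double points, which is the image of the circle $z=0$.

**Proposition 4.2.** *In some neighbourhood $\mathcal V$ of $f_0$ in $C^\infty(S^2,S^3)$, there is a dense set of analytic mappings which are not equivalent, by blow-analytic homeomorphisms, to any polynomial mapping in $\mathcal V$. Consequently no analytic mapping in $\mathcal V$ is stable among analytic mappings under blow-analytic homeomorphisms.*

*Proof.* Take $\mathcal V$ to consist of mappings into $\mathbf R^3$ smoothly equivalent to $f_0$. For $g\in\mathcal V$, let $\Gamma_g$ be the closure of the set of points with two preimages.

Let $g_0\in\mathcal V$ be analytic. By the analytic normal form of a cross-cap, $C=g_0^{-1}(\Gamma_{g_0})$ is an analytic circle, and $\Gamma_{g_0}=\gamma_0([0,1])$ for an analytic embedding $\gamma_0$ of an interval $(-2b,1+2b)$, $b>0$. Put $u=\gamma_0^{-1}\circ g_0|_C$. By Cartan's Theorem B [Car], the function $\sin(1/(u+b))$ extends from $C$ to an analytic function $w$ on $S^2$.

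Fix a vector $e$ not tangent to $\gamma_0$ at $-b$, and let $g=g_0+\varepsilon we$ with $\varepsilon\neq0$ small. The restriction $g|_C$ still factors through $u$. So $C$ is the double circle of $g$, and $\Gamma_g=\gamma([0,1])$, where
$$\gamma(u)=\gamma_0(u)+\varepsilon\sin\frac1{u+b}\;e,\qquad -b<u\le1.$$
The image of $\gamma$ has infinite length.

Suppose that $g\circ h=k\circ f$, with $f\in\mathcal V$ polynomial and $h,k$ blow-analytic. The arc $\Gamma_f=k^{-1}(\Gamma_g)$ lies in a real algebraic curve $A\subset S^3$. The analytic arc $k^{-1}\circ\gamma$ lies in $A$ over $[0,1]$, hence everywhere. So the image of $\gamma$ lies in the compact subanalytic curve $k(A)$, which has finite length. This is a contradiction.

The last statement follows because polynomial mappings are dense in $\mathcal V$. $\square$

## 5. Local case

For germs the obstruction of Section 4.2 disappears, and the results hold in the analytic category. Let $\mathcal O=\mathbf R\{x_1,\dots,x_n\}$, with maximal ideal $\mathfrak m$. For $f\colon(\mathbf R^n,0)\to(\mathbf R^p,0)$ put
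$$\mathcal K(f)=\frac{\partial f}{\partial x}\,\mathcal O^n+(f_1,\dots,f_p)\,\mathcal O^p .$$
The germ $f$ is *of finite singularity type* if $\dim\mathcal O^p/\mathcal K(f)<\infty$.

**5.1. Absence of moduli.** Let $f_t\colon(\mathbf R^n,0)\to(\mathbf R^p,0)$ be an analytic family, defined for $t$ near $t^0\in\mathbf R^\mu$, and let $F(x,t)=(f_t(x),t)$.

**Proposition 5.1.** *Suppose that $f_{t^0}$ is of finite singularity type. Then there is an analytic function $\delta\not\equiv0$ near $t^0$ with the following property. If $t^1$ is real, close to $t^0$, and $\delta(t^1)\ne0$, then complex neighbourhoods of $(0,t^1)$ in the source and the target of $F$ can be resolved so that $F$ sends flow lines to flow lines and the zero sections are invariant.*

*Proof.* The number of distinct roots of a monic polynomial is determined by the first of its generalized discriminants which does not vanish. These are polynomials in the coefficients [PP, Appendix B]. So a monic polynomial over a connected manifold is equisingular with respect to its first generalized discriminant which is not identically zero.

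Put $l=\min(n,p)$. We first reduce the problem to one nonzero analytic function $\Delta_l(y_1,\dots,y_l,t)$.

*Case 1. $n>p$.* We use determinacy and versality for contact equivalence; see [Wa, §§1, 3]. For large $d$, the germ $f_{t^0}$ is contact equivalent to its Taylor polynomial of degree $d-1$ plus an admissible form of degree $d$, for $X=\mathbf C^n$. The deformation of this polynomial by all terms of degree less than $d$ is versal.

Apply this to the deformation $f_t(x)-y$, with parameters $(y,t)$. We obtain an analytic map $(y,t)\mapsto s_{y,t}\in\mathcal S$ and an analytic change of variables $x'=x'(x,y,t)$ such that
$$f_t(x)=y\iff s_{y,t}(x')=0 .$$
A translation of $x'$ does not change the leading form, so we may assume that $x'(0,0,t)=0$. Substitute $s_{y,t}$ in the polynomials of Proposition 3.1, and choose $\Delta_p$ for which $D_1$ is equisingular. The space $\{s_{y,t}(x')=0\}$ is given by $p$ equations and is finite over the space of $(x'_1,\dots,x'_{n-p},y,t)$. So it has pure dimension $n+\mu$. Near the zero section it is the source of $F$.

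*Case 2. $n\le p$.* The complexification of $f_{t^0}$ is finite. After a linear change of $y$, the graph of $F$ is finite over the space of $(y_1,\dots,y_n,t)$. The remaining coordinates on the graph satisfy monic equations over this space. Choose $\Delta_n$ for which all these equations are equisingular.

In both cases it suffices to resolve a neighbourhood of $(0,t^1)$ in $\mathbf C^l\times\mathbf C^\mu$, with invariant zero section and with $Q$ divisible by $\Delta_l$. In Case 1 we then conclude as in Case 1 of Proposition 3.2. In Case 2 we resolve the source by Proposition 2.4, and the target by applying Proposition 2.3 to the equations of $y_{n+1},\dots,y_p$. Then $F$ sends flow lines to flow lines by Proposition 2.3 (b).

This last step uses the usual construction of a Zariski equisingular system. Fix a small connected complex neighbourhood $T_1$ of $t^0$. We consider power series in $y$, with coefficients in $\mathcal O(T_1)[1/\delta]$, which converge near each point $(0,t^1)$ with $\delta(t^1)\neq0$. We start from $\delta=1$ and $\Delta_l$.

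Suppose that a nonzero such series $\Delta_j(y_1,\dots,y_j,t)$ is given. After a real linear change of $y_1,\dots,y_j$, the lowest homogeneous part of $y_j\Delta_j$ contains a pure power of $y_j$. Multiply $\delta$ by the numerator of its coefficient. Formal Weierstrass preparation over $\mathcal O(T_1)[1/\delta]$ writes $y_j\Delta_j$ as a unit times a monic polynomial $P_j$ in $y_j$. By uniqueness it agrees with the analytic preparation at each point $(0,t^1)$. So the coefficients of $P_j$ are series of the kind considered. Let $\Delta_{j-1}$ be the first nonzero generalized discriminant of $P_j$.

At the end, multiply $\delta$ by the numerator of $\Delta_0$. Proposition 2.3, applied to $P_1,\dots,P_l$ near $(0,t^1)$, gives the required resolution. The zero section is invariant because $y_j$ divides $P_j$. $\square$

**Theorem 5.2.** *Let $f_t\colon(\mathbf R^n,0)\to(\mathbf R^p,0)$ be an analytic family of germs of finite singularity type, parametrized by a real analytic manifold $T$. Then $T$ has a locally finite partition into subanalytic sets on each of which the germs $f_t$ are blow-analytically equivalent.*

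*Proof.* We show, by induction on $\dim T$, that each $t^0\in T$ has a compact neighbourhood which is a finite union of subanalytic sets of constant type.

Take a small closed ball $U$ about $t^0$ and the function $\delta$ of Proposition 5.1. By Section 2.4, in particular (2.4), the type of $f_t$ is locally constant on $U\cap\{\delta\neq0\}$. This set has finitely many components. By the uniformization theorem [BM1, Theorem 0.1], $U\cap\{\delta=0\}$ is the image, under an analytic map, of a compact analytic manifold of smaller dimension. We pull the family back to this manifold and apply the inductive hypothesis. $\square$

**5.2. Finite determinacy.** Let $J^k$ be the space of $k$-jets of germs $(\mathbf R^n,0)\to(\mathbf R^p,0)$, identified with polynomial maps. The set
$$B_k=\{z\in J^k;\ \dim\mathcal O^p/(\mathcal K(z)+\mathfrak m^k\mathcal O^p)\ge k\}$$
is algebraic, and its codimension tends to infinity with $k$ [GWPL, Chapter III]. If $z\notin B_k$, then
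$$\mathfrak m^{k-1}\mathcal O^p\subset\mathcal K(z)+\mathfrak m^k\mathcal O^p.\tag{5.1}$$
Let $H$ be the space of polynomial maps all of whose terms have degree between $k+1$ and $2k$. Thus $J^{2k}=J^k\times H$.

**Lemma 5.3.** *Let $z\in J^k\setminus B_k$ and define $F\colon\mathbf R^n\times H\to\mathbf R^p\times H$ by $F(x,u)=(z(x)+u(x),u)$. Let $g$ be an analytic germ with $2k$-jet $z+u^0$. Then there are analytic germs*
$$i\colon(\mathbf R^n,0)\to(\mathbf R^n\times H,(0,u^0)),\qquad j\colon(\mathbf R^p,0)\to(\mathbf R^p\times H,(0,u^0)),$$
*with invertible first components, such that $F\circ i=j\circ g$.*

*Proof.* Put $w=g-z-u^0$ and $G(x,u,s)=z(x)+u(x)+sw(x)$. Fix $s^0\in[0,1]$. Let $\mathcal R$ be the ring of analytic germs at $(0,u^0,s^0)$, and let $I=(x)\mathcal R$. By (5.1) and Nakayama's lemma,
$$I^{k-1}\mathcal R^p\subset G_x\mathcal R^n+(G)\mathcal R^p.$$
Multiply this by $I^{k+1}$. We find that in the module
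$$\mathcal E=I^{k+1}\mathcal R^p\big/G_x(I^{k+1}\mathcal R^n)$$
the image of $I^{2k}\mathcal R^p$ lies in $(G)\mathcal E$.

By the preparation theorem, the monomial basis $e_\alpha$ of $H$ therefore generates $\mathcal E$ over the analytic germs in $(y,u,s)$, where $y=G$. Also $w\in(G)\mathcal E$. Hence
$$w=G_x\,\zeta+\sum_\alpha c_\alpha(G,u,s)\,e_\alpha,\qquad \zeta\in I^{k+1}\mathcal R^n,\quad c_\alpha(0,u,s)=0.$$
This means that the map $(x,u,s)\mapsto(G,u,s)$ relates the vector fields
$$\frac\partial{\partial s}-\zeta\frac\partial{\partial x}-\sum c_\alpha(G,u,s)\frac\partial{\partial u_\alpha}\qquad\text{and}\qquad\frac\partial{\partial s}-\sum c_\alpha(y,u,s)\frac\partial{\partial u_\alpha}.$$
They equal $\partial/\partial s$ along $x=0$ and $y=0$ respectively.

Cover $[0,1]$ by finitely many intervals on which such fields exist, and integrate from $s=1$ to $s=0$. Restricting the resulting isomorphisms to $u=u^0$ gives immersions $i=(i_1,i_2)$ and $j(y)=(y,\varphi(y))$, with $F\circ i=j\circ g$. Since $u(0)=0$ for all $u\in H$, the differential $dg(0)$ factors through $di_1(0)$. So does $di_2(0)$, because $i_2=\varphi\circ g$. As $i$ is an immersion, $di_1(0)$ is invertible. $\square$

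Call a $k$-jet *blow-analytically sufficient* if all analytic germs with this jet are blow-analytically equivalent.

**Theorem 5.4.** *Let $\Sigma_k\subset J^k$ be the Zariski closure of the set of jets which are not blow-analytically sufficient. Then, for all $n$ and $p$, the codimension of $\Sigma_k$ tends to infinity with $k$.*

*Proof.* Every jet lying over a sufficient jet is sufficient, so the codimension does not decrease. Suppose that it equals $c$ for all large $k$. Fix such a $k$ with $\operatorname{codim}B_k>c$. An irreducible component of $\Sigma_{2k}$ of codimension $c$ must have the form $A\times H$, where $A$ is a component of $\Sigma_k$ of codimension $c$. In particular $A\not\subset B_k$.

Let $T$ be a nonsingular dense affine open subset of the complexification of $A\times H$, on which $z\notin B_k$ and the form of degree $2k$ is admissible. Apply Proposition 3.2 to the family $s_{(z,u)}=z+u$, with $X=\mathbf C^n$ and $Y=\mathbf C^p$, and shrink $T$ accordingly.

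Let $(z,u^0)\in T(\mathbf R)$ and let $g$ be any analytic germ with $2k$-jet $z+u^0$. Regard the germs $i,j$ of Lemma 5.3 as maps into $\mathbf R^n\times T(\mathbf R)$ and $\mathbf R^p\times T(\mathbf R)$. Let $\rho'$ and $\rho$ be the retractions of the source and the target onto the fibres over $(z,u^0)$. By (2.4),
$$(z+u^0)\circ(\rho'\circ i)=(\rho\circ j)\circ g.$$
By Proposition 2.5 (c), $\rho'\circ i$ and $\rho\circ j$ are blow-analytic homeomorphisms. Hence every jet in $T(\mathbf R)$ is sufficient. But the jets which are not sufficient are Zariski dense in the component $A\times H$ of $\Sigma_{2k}$. This contradiction proves the theorem. $\square$
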